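\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\def\e{{\mathbf{e}}}
\def\eps{\varepsilon}
\def\cA{\mathcal A}
\def\cI{\mathcal I}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}

\begin{document}

\title{Exponential Sums Related to Pseudoprimes:\\
the True Order at Almost All Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_g(a;N)$ be the sum of $\exp(2\pi i a(g^{n-1}-1)/P(n))$ over
composite $n\le N$, where $P(n)$ is the largest prime factor of $n$.
Banks, Garaev, Luca and Shparlinski proved that
$S_g(a;N)\ll N/\sqrt{\log N}$ in a wide range of $a$. We show that
among any $A\le N$ consecutive frequencies in that range, all but
$A^\eps$ admit a further saving of $(\log A)^{1-o(1)}$, down to
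$N\log\log N/\log N$. An asymptotic formula shows that this last
quantity is the true order. We also find the optimal range of $a$
for the original bound. For the double sums with $(g^{n-1}-1)/n$
and $(g^n-g)/n$ we obtain the bound
$N^{2-(1+o(1))\log\log\log N/\log\log N}$, which is best possible
if Carmichael numbers are as numerous as conjectured.
\end{abstract}

\section{Introduction}

Write $P(n)$ for the largest prime factor of $n\ge2$, and
$\e(x)=\exp(2\pi ix)$. The quotients
$$
h_g(n)=\frac{g^{n-1}-1}{P(n)},\qquad
f_g(n)=\frac{g^{n-1}-1}{n},\qquad
\widetilde f_g(n)=\frac{g^n-g}{n}
$$
take integer values at the pseudoprimes to base $g$. Banks, Garaev,
Luca and Shparlinski~\cite{BGLS} studied their fractional parts
through the sums
$$
S_g(a;N)=\sum_{\substack{n\le N\\ n\text{ composite}}}\e(ah_g(n)),
\qquad
W(a;N)=\sum_{\substack{n\le N\\ n\text{ composite}}}\
\sum_{\substack{1\le g\le n\\ \gcd(g,n)=1}}\e(af_g(n)),
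$$
and the sum $\widetilde W(a;N)$ in which $\widetilde f_g$ replaces
$f_g$. Their main theorem states that, for fixed $g\ge2$ and $a\ne0$,
\begin{equation}\label{eq:old}
S_g(a;N)\ll\frac{N}{\sqrt{\log N}}
\qquad\text{if}\quad \log|a|\le\exp\big((\log N)^{1-\eps}\big).
\end{equation}
They also show that $|S_g(a;N)|\gg N/\log N$ for some
$1\le a\le\log N$, and that, in shorter ranges of $a$,
\begin{equation}\label{eq:oldW}
\begin{split}
|W(a;N)|&\le N^2\exp\big(-(\tfrac12+o(1))\sqrt{\log N\log\log N}\,\big),\\
\widetilde W(a;N)&\ll N^2\,\frac{\log\log\log\log N}{\log\log\log N}.
\end{split}
\end{equation}
We know of no later improvement of these estimates.

We prove that very few frequencies can come close to
attaining~\eqref{eq:old}. By Theorem~\ref{thm:main}, if
$3\le A\le N$, then all but $A^\eps$ of \emph{any} $A$ consecutive
integers $a$ in the range of~\eqref{eq:old} satisfy
$$
S_g(a;N)\ll\frac{N}{\sqrt{\log N}}\cdot
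\frac{(\log\log A)^{3/2}}{\log A}+\frac{N\log\log N}{\log N}.
$$
This improves on~\eqref{eq:old} however slowly $A$ tends to infinity.
Once $\log A\ge(\log N)^{1/2+\eps}$ the second term dominates, and
that term is sharp. Indeed, if also $A\le N^{1-\eps}$, then
Theorem~\ref{thm:asymp} gives
\begin{equation}\label{eq:true}
S_g(a;N)=\frac{N}{\log N}
\left(\log\frac{\log(N/a)}{\log g}+\gamma-1+o(1)\right)
\end{equation}
for all but $A^\eps$ of the integers $1\le a\le A$, where $\gamma$
is Euler's constant.

We have not been able to remove the exceptional set, which may depend
on $N$. For a prescribed frequency such as $a=1$, our bound is still
$O(N/\sqrt{\log N})$. Two improvements of~\eqref{eq:old} do hold
without exceptions. Put
$$
L=L(N)=\exp\left(\frac{\log N\log\log\log N}{\log\log N}\right).
$$
The bound in~\eqref{eq:old} holds for $\log|a|\le L^{2-\eps}$, and it
fails if $2-\eps$ is replaced by $2+\eps$
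(Corollary~\ref{cor:range}). Also, $\{h_g(n)\}$ is equidistributed
at a scale $o(1/\sqrt{\log N})$ (Corollary~\ref{cor:short}).

For the double sums, Theorem~\ref{thm:double} replaces both bounds
in~\eqref{eq:oldW} by $N^2L^{-1+o(1)}$, for every $a$ in a much longer
range. Pomerance~\cite{Pom} conjectured that there are $NL^{-1+o(1)}$
Carmichael numbers up to $N$. If so, the exponent of $L$ is optimal.

Writing $n=pm$ with $p=P(n)$ leads to sums of $\e(ag^m/p)$ of length
$M\asymp N/p$. In~\cite{BGLS} these are estimated trivially when
$M\le\exp(\sqrt{\log N})$, and this accounts for the size
of~\eqref{eq:old}. We treat them down to $M=(\log N)^{7/5}$. A divisor
argument bounds their moments over an interval of frequencies, but it
loses a power of $M$ and so says nothing directly when $A<M$. We
overcome this with a Riesz product (Lemma~\ref{lem:riesz}). The points
$g^m/p$ are almost invariant under multiplication by $g$, so large
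values in a short interval of frequencies reproduce themselves at many
scales, while the loss is incurred only once. Riesz products are a
familiar tool for bounding large spectra; see~\cite{Chang,Lee}. Other
borrowed ideas are credited where they occur.

Below, $N$ is a large integer, $p$ and $p'$ are primes, and $\|x\|$ is
the distance from $x$ to the nearest integer. The functions
$\omega,\tau,\varphi$ have their standard meanings. In statements
about $S_g(a;N)$ and the lemmas that serve them, $g\ge2$ is a fixed
integer. Implied constants may depend on $g$, $\eps$ and any other
parameter described as fixed, but never on $a$ or $A$.

\section{Preliminary Results}

\subsection{Arithmetic Estimates}

Let $\Psi(x,y)$ count the $y$-smooth integers up to $x$, and put
$u=\log x/\log y$. We use two standard estimates
\cite[Chapter~III.5]{Ten}:
\begin{equation}\label{eq:smooth}
\Psi(x,y)\ll xe^{-u/2},\qquad \Psi(x,y)=xu^{-(1+o(1))u}.
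\end{equation}
The first holds for $x\ge y\ge2$, and the second as $u\to\infty$ with
$u\le y^{1/2}$. Let $\Psi_a(N)$ be the number of composite $n\le N$
with $P(n)\mid a$.

\begin{lemma}\label{lem:psi}
For fixed $\beta\ge1/2$,
$$
\max_{1\le|a|\le\exp(L^\beta)}\Psi_a(N)=N(\log N)^{-1/\beta+o(1)}.
$$
\end{lemma}

\begin{proof}
If $y=L^{\beta+o(1)}$, then~\eqref{eq:smooth} gives
$\Psi(N,y)=N(\log N)^{-1/\beta+o(1)}$. For the upper bound, use
$\Psi_a(N)\le\Psi(N,y)+N\omega(a)/y$ with $y=L^\beta(\log N)^3$.
For the lower bound, let $a$ be the product of the primes up to
$y=L^\beta/2$. Then $a\le 4^y$ and $\Psi_a(N)\ge\Psi(N,y)-y$.
\end{proof}

For a vector $\mathbf m=(m_1,\dots,m_{2k})$ of nonnegative integers put
$$
Z(\mathbf m)=g^{m_1}+\dots+g^{m_k}-g^{m_{k+1}}-\dots-g^{m_{2k}}.
$$

\begin{lemma}\label{lem:zero}
If $I$ is a set of at most $H$ nonnegative integers, then
$Z(\mathbf m)=0$ for at most $\big(k(1+2\log k)H\big)^k$ vectors
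$\mathbf m\in I^{2k}$.
\end{lemma}

\begin{proof}
Fix $m_{k+1},\dots,m_{2k}$. At the cost of a factor $k!\le k^k$,
assume $m_1\ge\dots\ge m_k$. Once $m_1,\dots,m_{j-1}$ are known, so is
$x=g^{m_j}+\dots+g^{m_k}$. Since $x/k\le g^{m_j}\le x$, there are at
most $1+2\log k$ choices for $m_j$.
\end{proof}

The next observation is classical. For a recent use of it,
see~\cite[Section~2]{APSSV}.

\begin{lemma}\label{lem:div}
Let $U\ge2$ and $T\ge1$, and let $Z$ be an integer with $|Z|>2U$. Then
$$
\#\{p\in(U,2U]:\|Z/p\|\le1/T\}
\le\left(\frac{4U}{T}+1\right)\frac{\log(2|Z|)}{\log U}.
$$
\end{lemma}

\begin{proof}
Each such prime divides $Z-r$ for some integer $r$ with $|r|\le2U/T$,
and $0<|Z-r|<2|Z|$.
\end{proof}

Our last arithmetic lemma counts integers that nearly satisfy
Korselt's criterion. Its proof adapts the method of
Erd\H os~\cite{Erd} and Pomerance~\cite{Pom} for Carmichael numbers;
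see also~\cite{EP}.

\begin{lemma}\label{lem:carm}
Fix $0<\eps<1/10$. Let $n^*$ be the product of the primes $p\mid n$
with $\gcd(n-1,p-1)\ge p^{1-\eps}$. Then at most
$NL^{-1+7\eps+o(1)}$ composite $n\le N$ satisfy $n^*>N^{1-4\eps}$.
\end{lemma}

\begin{proof}
Suppose first that $n^*$ has a prime factor $p>N^\eps$, and put
$r=\gcd(n-1,p-1)$. Then $n/p\equiv1\pmod r$ and $n/p>1$, so each pair
$(p,r)$ accounts for at most $N/(pr)$ integers $n$. The total is at most
$$
N\sum_{p>N^\eps}\tau(p-1)p^{-2+\eps}\ll N^{1-\eps/2}.
$$

Otherwise $n^*$ has a divisor $d$ with
$D<d\le N^{1-4\eps}$, where $D=N^{1-5\eps}$. Put
$\ell=\gcd(n-1,\varphi(d))$. Then $d$ is squarefree and coprime to
$\ell$, and its prime factors lie in
$$
\cP_\ell=\{p:\gcd(\ell,p-1)\ge p^{1-\eps}\}.
$$
As $d\mid n$ and $\ell\mid n-1$, each pair $(d,\ell)$ accounts for at
most $N/(d\ell)+1$ integers $n$. The number of pairs is at most
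$\sum_d\tau(\varphi(d))\ll N^{1-\eps}$. Put
$$
\theta=(1-\eps)\frac{\log\log\log N}{\log\log N},\qquad
\sigma=(1-\eps)\theta.
$$
Rankin's inequality gives
\begin{equation}\label{eq:rankin}
\sum_{d,\ell}\frac{N}{d\ell}\le ND^{-\sigma}\sum_{\ell\le N}\frac1\ell
\exp\Big(\sum_{p\in\cP_\ell}p^{\sigma-1}\Big).
\end{equation}
Every $p\in\cP_\ell$ has the form $1+rs$ with $r\mid\ell$ and
$1\le s\le r^{\eps/(1-\eps)}$. Summing over $s$, we get
$$
\sum_{p\in\cP_\ell}p^{\sigma-1}\le\frac1\sigma\sum_{r\mid\ell}r^{\theta-1}
\le\frac1\sigma\exp\Big(O\Big(\sum_{p\mid\ell}p^{\theta-1}\Big)\Big).
$$
Here
$$
\sum_{p\mid\ell}p^{\theta-1}
\le(\log N)^\theta\Big(\sum_{p\le\log N}\frac1p
+\frac{\omega(\ell)}{\log N}\Big)
\ll(\log\log N)^{1-\eps}\log\log\log N.
$$
Thus the sum over $\cP_\ell$ in~\eqref{eq:rankin} is at most
$(\log N)^{o(1)}$, and its exponential is $L^{o(1)}$. Finally,
$D^{-\sigma}=L^{-(1-5\eps)(1-\eps)^2}\le L^{-1+7\eps}$.
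\end{proof}

\subsection{Estimates for Exponential Sums}

The following is a case of a result of Matom\"aki, Radziwi\l\l, Shao,
Tao and Ter\"av\"ainen~\cite[Proposition~1.12(i)]{MRSTT}.

\begin{lemma}\label{lem:primes}
Fix $\eta,B>0$. If $U\ge2$, $I\subseteq[U,2U]$ is an interval, and $b$
is real with $b\ll\exp((\log U)^{3/2-\eta})$, then
$$
\sum_{p\in I}\e(b/p)=\int_I\e(b/t)\frac{dt}{\log t}
+O\big(U(\log U)^{-B}\big).
$$
\end{lemma}

\begin{lemma}\label{lem:local}
For $0<\eps<1/2$ there are $\eta>0$ and an integer $p_0$ with the
following property. If $p>p_0$, $p\nmid b$, $n\ge2$ and
$\gcd(n-1,p-1)<p^{1-\eps}$, then
$$
\Big|\sum_{x=1}^{p-1}\e(bx^{n-1}/p)\Big|\le p^{1-\eta},\qquad
\Big|\sum_{x=1}^{p-1}\e(b(x^n-x)/p)\Big|\le p^{1-\eta}.
$$
\end{lemma}

\begin{proof}
Bourgain~\cite[Theorem~1]{Bour} proved the bound $p^{1-\eta}$, with
$\eta=\eta(r,\eps)>0$, for the sum of
$\e((b_1x^{k_1}+\dots+b_rx^{k_r})/p)$ over $1\le x<p$. His hypotheses
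are that $p\nmid b_i$, that $1\le k_i<p-1$, and that all
$\gcd(k_i,p-1)$ and $\gcd(k_i-k_j,p-1)$, $i\ne j$, are less than
$p^{1-\eps}$. After reducing exponents modulo $p-1$, this gives the
first bound. It also gives the second unless
$d=\gcd(n,p-1)\ge p^{1-\eps}$.

In that case we use Akulinichev's device~\cite{Aku}. Replace $x$ by
$xu$ and average over the subgroup $\Gamma\subseteq\mathbb F_p^*$ of
order $d$. Since $u^n=1$ on $\Gamma$, Cauchy's inequality and
orthogonality bound the sum by
$$
\frac1d\sum_{x=0}^{p-1}\Big|\sum_{u\in\Gamma}\e(bxu/p)\Big|
\le\frac{p}{\sqrt d}\le p^{3/4}.
$$
\end{proof}

For $q$ coprime to $g$ and real $M\ge1$, put
$$
\Delta(q,M)=\frac1M\max_{\gcd(b,q)=1}\ \max_I
\Big|\sum_{m\in I}\e(bg^m/q)\Big|,
$$
where $I$ runs over sets of at most $M$ consecutive nonnegative
integers. Let $\cQ_j(U)$ be the set of products of $j$ distinct primes
from $(U,2U]$. For $j=1$ the next lemma is essentially
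\cite[Lemma~9]{BGLS}, and we follow its method.

\begin{lemma}\label{lem:all}
There is an absolute constant $0<c\le1$ such that, for $j\in\{1,2\}$,
$U\ge g$, $M\ge1$ and $B=\min(M,U)$,
$$
\sum_{q\in\cQ_j(U)}\Delta(q,M)\ll
\Big(\frac{U}{\log U}\Big)^j\exp\Big(-c\,\frac{(\log B)^2}{\log U}\Big).
$$
\end{lemma}

\begin{proof}
We may assume that $U$ is large and $\log B\ge\sqrt{\log U}$. Put
$$
H=\lfloor B^{1/8}\rfloor,\qquad
k=\lceil4\log U/\log H\rceil\ll\log U/\log B,
$$
and
$$
\vartheta(q)=\max_{\gcd(b,q)=1}\frac1{H^2}
\Big|\sum_{0\le h,h'<H}\e(bg^{h+h'}/q)\Big|.
$$
Shifting $I$ by $h+h'$ and averaging gives
$\Delta(q,M)\le\vartheta(q)+4H/M$.

Let $Z,Z'$ be independent copies of $Z(\mathbf m)$, with $\mathbf m$
uniform in $\{0,\dots,H-1\}^{2k}$. Apply H\"older's inequality in each
of the variables $h,h'$, and then the standard bound for bilinear sums.
For the maximizing $b$ this gives
$$
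\vartheta(q)^{4k^2}\le\E\,\e(bZZ'/q)
\le\sqrt q\sum_{x\bmod q}\Pr(Z\equiv x)^2\le\sqrt q\,\Pr(q\mid Z).
$$
The last step uses $\Pr(Z\equiv x)\le\Pr(Z\equiv0)$, which holds
because $Z$ is a difference of two independent, identically
distributed variables.

Lemma~\ref{lem:zero} gives $\Pr(Z=0)\le H^{-k/2}\le U^{-2}$. A nonzero
value of $Z$ has $O(H)$ prime factors, since $|Z|\le kg^H$. Therefore
$$
\sum_{q\in\cQ_j(U)}\vartheta(q)^{4k^2}
\ll U^{j/2}(U^{j-2}+H^j)\ll U^{5j/8}.
$$
So the mean of $\vartheta(q)^{4k^2}$ is at most $U^{-1/4}$, and that of
$\vartheta(q)$ is at most $U^{-1/(16k^2)}$. Since $H/M\le B^{-7/8}$,
the lemma follows.
\end{proof}

We turn to shorter sums. For a probability measure $\nu$ on $\R/\Z$,
write
$$
\widehat\nu(t)=\int\e(tx)\,d\nu(x),\qquad
R_k(\nu,T)=\Big(\sum_{|t|\le T}|\widehat\nu(t)|^{2k}\Big)^{1/(2k)},
$$
where $t$ runs over integers. Suppose that
\begin{equation}\label{eq:MU}
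(\log N)^{7/5}\le M\le N^{1/3},\qquad U=N/M,\qquad U<p\le2U.
\end{equation}
Put $m_0=\lceil\log N/\log g\rceil$ and
$I_p=[m_0,N/p-1]\cap\Z$, so that $M/3\le\#I_p\le M$. Let $\nu_p$ be the
distribution of $g^m/p$ modulo $1$ when $m$ is uniform in $I_p$.

\begin{lemma}\label{lem:moment}
Let $M,U$ be as in~\eqref{eq:MU}, let $1\le k\le\log N$ be an integer,
and let $1\le T\le\min(N,M^{k/4})$. Then
$$
R_k(\nu_p,T)^{2k}\le9^kM^3
$$
for all but $O(U/(M\log U))$ primes $p\in(U,2U]$, uniformly in $k$
and $T$.
\end{lemma}

\begin{proof}
Let $\psi$ be $2T$ times the indicator function of $\|x\|\le1/(4T)$.
Then $\widehat\psi(t)\ge2/\pi$ for $|t|\le T$. Also $\psi*\psi\le2T$,
and $\psi*\psi$ vanishes for $\|x\|>1/T$. Parseval's identity for the
convolution of $\psi$ with $k$ copies of $\nu_p$ gives
$$
R_k(\nu_p,T)^{2k}\ll T\Big(\frac3M\Big)^{2k}
\#\{\mathbf m\in I^{2k}:\|Z(\mathbf m)/p\|\le1/T\},
$$
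where we have enlarged $I_p$ to $I=[m_0,M]\cap\Z$.

Since $k(1+2\log k)\le M^{3/4}$, Lemma~\ref{lem:zero} shows that at
most $M^{2k-k/4}\le M^{2k}/T$ vectors have $Z(\mathbf m)=0$. For any
other vector, $g^{m_0}\mid Z(\mathbf m)$, so
$N\le|Z(\mathbf m)|\le kg^M$. By Lemma~\ref{lem:div}, such a vector is
counted for $O((U/T+1)M/\log U)$ primes. As $T\le N=MU$, we obtain
$$
\sum_{U<p\le2U}R_k(\nu_p,T)^{2k}\ll9^kM^2\frac{U}{\log U},
$$
and Markov's inequality completes the proof.
\end{proof}

Part (ii) of the next lemma allows us to use this bound for intervals
of frequencies much shorter than $M$.

\begin{lemma}\label{lem:riesz}
Let $\nu$ be a probability measure on $\R/\Z$, and let $\delta>0$. Let
$\cA$ be a nonempty subset of a set of $A$ consecutive integers, with
$|\widehat\nu(a)|\ge\delta$ for all $a\in\cA$. For an integer $k\ge1$
put $V=(\#\cA)^{1/(2k)}$.
\begin{itemize}
\item[\rm(i)] We have $R_k(\nu,A)\ge\delta^2V$.
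\item[\rm(ii)] Let $G\ge2A$ and $J\ge1$ be integers. Suppose that
$$
\nu\{x:G^jx\in\Omega\}\ge\nu(\Omega)-\delta/4
$$
for all Borel sets $\Omega$ and all $0\le j<J$. Then
$$
\log R_k(\nu,G^J)\ge\frac{\delta J}{4}
\Big(\log\frac{\delta^3V}{4}-4\Big).
$$
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\alpha_a$ of modulus one with
$\alpha_a\widehat\nu(a)=|\widehat\nu(a)|$, and put
$$
f(x)=\frac1{\#\cA}\sum_{a\in\cA}\alpha_a\e(ax),\qquad
|f(x)|^2=\sum_{|t|<A}c_t\e(tx).
$$
Then $|f|\le1$ and $\int|f|\,d\nu\ge\delta$. Moreover $\sum|c_t|\le1$
and $|c_t|\le1/\#\cA$. Hence the $\ell^s$ norm of $(c_t)$, with
$s=2k/(2k-1)$, is at most $1/V$. H\"older's inequality gives
$\delta^2\le\int|f|^2d\nu\le R_k(\nu,A)/V$, which is (i).

For (ii), put
$$
F(x)=1+\delta V|f(x)|^2,\qquad \Phi(x)=\prod_{j=0}^{J-1}F(G^jx).
$$
The Fourier coefficients of $F$ have $\ell^s$ norm at most $1+\delta$.
Since $G\ge2A$, the integers $\sum_{j<J}t_jG^j$ with $|t_j|<A$ are
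distinct and less than $G^J$ in absolute value. The coefficients of
$\Phi$ therefore have $\ell^s$ norm at most $(1+\delta)^J$, and
$$
\int\Phi\,d\nu\le e^{\delta J}R_k(\nu,G^J).
$$
On the other hand, $\Omega=\{x:|f(x)|\ge\delta/2\}$ has
$\nu(\Omega)\ge\delta/2$. We have $F\ge1$ everywhere and
$F\ge1+\delta^3V/4$ on $\Omega$. By Jensen's inequality,
$$
\log\int\Phi\,d\nu\ge\sum_{j=0}^{J-1}\int\log F(G^jx)\,d\nu(x)
\ge\frac{\delta J}{4}\log\Big(1+\frac{\delta^3V}{4}\Big).
$$
Comparing the two bounds proves (ii).
\end{proof}

\section{Single Exponential Sums with $h_g(n)$}

For an integer $A\ge3$ put
$$
E(A,N)=\frac{N}{\sqrt{\log N}}\cdot\frac{(\log\log A)^{3/2}}{\log A}.
$$

\begin{theorem}\label{thm:main}
Fix $g\ge2$ and $0<\eps<1$.
\begin{itemize}
\item[\rm(i)] For every integer $a$,
$$
S_g(a;N)=\Psi_a(N)+O\Big(\frac{N}{\sqrt{\log N}}\Big).
$$
\item[\rm(ii)] Let $\cI$ be any set of $A$ consecutive integers, where
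$3\le A\le N$. For all but at most $A^\eps$ of the $a\in\cI$,
$$
S_g(a;N)=\Psi_a(N)+O\Big(E(A,N)+\frac{N\log\log N}{\log N}\Big).
$$
\end{itemize}
\end{theorem}

By Lemma~\ref{lem:psi}, the term $\Psi_a(N)$ is $O(N/\log N)$ when
$a\ne0$ and $\log|a|\le L^{1-\eps}$. In particular, it can be omitted
throughout the range of~\eqref{eq:old}.

\begin{proof}
A composite $n$ is uniquely of the form $pm$ with $m\ge2$ and
$P(m)\le p$. Since $g^{pm-1}\equiv g^{m-1}\pmod p$, whether or not
$p\mid g$, we have
\begin{equation}\label{eq:split}
S_g(a;N)=\sum_{p\le N}\e(-a/p)\sigma_p(a),\qquad
\sigma_p(a)=\sum_{\substack{2\le m\le N/p\\P(m)\le p}}\e(ag^{m-1}/p).
\end{equation}
The primes dividing $a$ contribute exactly $\Psi_a(N)$.

\medskip\noindent\emph{Step 1: long sums.}
We show that there is an absolute constant $0<c_1\le1$ such that, for
every $a$, every $\lambda\ge1$ and $Y=\exp(\lambda\sqrt{\log N})$,
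\begin{equation}\label{eq:long}
\sum_{\substack{p\le N/Y\\p\nmid a}}|\sigma_p(a)|
\ll\frac{Ne^{-c_1\lambda^2}}{\sqrt{\log N}}+\frac{N}{(\log N)^2}.
\end{equation}
All sums over primes in this step are restricted to $p\nmid a$.

For $p>\sqrt N$ the condition $P(m)\le p$ is redundant. Cover
$(\sqrt N,N/Y]$ by intervals $(U,2U]$ with $U=N/M>\sqrt N/2$ and
$M=2^iY$, $i\ge1$. Then $\min(M,U)\ge M/4$ and
$|\sigma_p(a)|\le M\Delta(p,M)$. By Lemma~\ref{lem:all} with $j=1$,
these primes contribute
$$
\ll\frac{N}{\log N}\sum_{i\ge1}
\exp\Big(-c_1\frac{(\lambda\sqrt{\log N}+i\log2)^2}{\log N}\Big)
\ll\frac{Ne^{-c_1\lambda^2}}{\sqrt{\log N}}.
$$

The primes $p\le Q=\exp(\sqrt{\log N})$ contribute at most
$\Psi(N,Q)\ll N/(\log N)^2$, by~\eqref{eq:smooth}.

For the remaining primes we pass by duality to products of two primes,
as in~\cite{CKS}. Cover $(Q,\sqrt N]$ by $O(\log N)$ intervals $(U,2U]$
with $Q/2\le U\le\sqrt N/2$, and put $M=N/U\ge U$. Divide $(U,2U]$ into
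$K=\lceil(\log N)^3\rceil$ intervals $(v,v+U/K]$. For $p$ in such an
interval, replace the conditions on $m$ in~\eqref{eq:split} by
$2\le m\le N/v$ and $P(m)\le v$. This affects only those $m\le M$ that
lie in $(N/p,N/v]$ or have a prime factor in $(v,v+U/K]$. There are
$O(M/K)$ of these, so the total error for $(U,2U]$ is $O(N/K)$.

The new range of $m$ is independent of $p$. Choose $\alpha_p$ of
modulus one to remove the absolute values. By Cauchy's inequality, the
square of the contribution of $(v,v+U/K]$ is at most
$$
M\sum_{1\le m\le M}\Big|\sum_p\alpha_p\e(ag^{m-1}/p)\Big|^2
\ll M^2\Big(U+\sum_{q\in\cQ_2(U)}\Delta(q,M)\Big)\ll N^2U^{-c}.
$$
Here we used Lemma~\ref{lem:all} with $j=2$, and the fact that
$a(p'-p)$ is coprime to $pp'$ for $p\ne p'$. Thus $(Q,\sqrt N]$
contributes
$$
\ll(N/K+KNQ^{-c/2})\log N\ll N/(\log N)^2,
$$
and~\eqref{eq:long} follows.

For $2\le z\le\sqrt N$ we also have the trivial estimate
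\begin{equation}\label{eq:triv}
\sum_{N/z<p\le N}|\sigma_p(a)|\le\sum_{N/z<p\le N}\frac Np
\ll\frac{N\log z}{\log N}.
\end{equation}
Taking $\lambda=1$ and $z=Y$ proves (i).

\medskip\noindent\emph{Step 2: large values of short sums.}
Put $X=(\log N)^{7/5}$. We shall prove that all but at most $A^\eps$ of
the $a\in\cI$ satisfy
\begin{equation}\label{eq:key}
\sum_{\substack{p\le N/X\\p\nmid a}}|\sigma_p(a)|
\ll E(A,N)+\frac{N}{(\log N)^{1+\eps/80}}.
\end{equation}
With~\eqref{eq:triv} for $z=X$, this gives (ii). For bounded $A$,
Step~1 gives~\eqref{eq:key} for all $a$. So assume that $A$ is large in
terms of $g$ and $\eps$, and take
$$
\lambda^2=c_1^{-1}\log\log A,\qquad Y=\exp(\lambda\sqrt{\log N}).
$$
By~\eqref{eq:long}, only the primes in $(N/Y,N/X]$ remain. Cover them
by the $O(\log Y)$ intervals $(U,2U]$ with $U=N/M$ and $M=2^iX\le2Y$,
$i\ge1$. These satisfy~\eqref{eq:MU}, and
\begin{equation}\label{eq:signu}
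|\sigma_p(a)|\le M|\widehat\nu_p(a)|+O(\log N).
\end{equation}

We claim that for each such $M$ there is a number
\begin{equation}\label{eq:delta}
\delta=\delta_M\ll M^{-\eps/80}+\frac{\log\log A}{\log A}
\end{equation}
such that, for all but $O(U/(M\log U))$ primes $p\in(U,2U]$, the set
$$
\cA_p=\{a\in\cI:|\widehat\nu_p(a)|\ge\delta\}
$$
has at most $A^{\eps/2}$ elements. In each of the two cases below we
choose $k$ and $T$, and call $p$ \emph{good} if the inequality of
Lemma~\ref{lem:moment} holds for it.

Suppose first that $M\le A^{\eps/12}$. Take
$$
T=A,\qquad
k=\Big\lceil\frac{4\log A}{\log M}\Big\rceil\le\frac{5\log A}{\log M},
\qquad\delta=2M^{-\eps/80}.
$$
Lemma~\ref{lem:moment} applies. For good $p$,
Lemma~\ref{lem:riesz}(i) gives
$$
\#\cA_p\le(9\delta^{-4})^kM^3\le M^{k\eps/20}M^3\le A^{\eps/2}.
$$

Suppose now that $M>A^{\eps/12}$. Take
$$
k=\Big\lfloor\frac{c_1\eps\log A}{48\log\log A}\Big\rfloor,\qquad
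\delta=\frac{2000}{\eps k},\qquad
J=\Big\lfloor\frac{k\log M}{8\log A}\Big\rfloor.
$$
Since $A$ is large,
\begin{equation}\label{eq:par}
J\ge\frac{k\log M}{16\log A},\qquad
\frac{\log M}{k}\ge4\log\log A,\qquad \delta\ge\frac1{\log A}.
\end{equation}
Let $G$ be the least power of $g$ with $G\ge2A$, and put $T=G^J$. Then
$G\le A^2$, so $T\le M^{k/4}$. From $\eps\log A<12\log M$ and
$\log M\le2\log Y$ we get
$$
k\log M\le\frac{c_1(\log M)^2}{4\log\log A}
\le\frac{c_1(\log Y)^2}{\log\log A}=\log N.
$$
Thus $T\le N$ and $k\le\log N$, and Lemma~\ref{lem:moment} applies.
For good $p$ it gives, by~\eqref{eq:par},
\begin{equation}\label{eq:upper}
\log R_k(\nu_p,T)\le\log3+\frac{3\log M}{2k}\le\frac{2\log M}{k}.
\end{equation}

For $j<J$, multiplication by $G^j$ shifts the interval of exponents
$I_p$ by at most $k\log M$. It therefore changes the $\nu_p$-measure of
any set by at most $3k\log M/M$. This is at most $\delta/4$, because
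$k\le\log M$. So the hypothesis of Lemma~\ref{lem:riesz}(ii) holds.
If $\#\cA_p>A^{\eps/2}$, then $V=(\#\cA_p)^{1/(2k)}$ satisfies
$$
\log V>\frac{\eps\log A}{4k}\ge12\log\log A.
$$
Hence $\log(\delta^3V/4)-4\ge\frac12\log V$, and the lemma gives
$$
\log R_k(\nu_p,T)\ge\frac{\delta J}{8}\log V
\ge\frac{250}{\eps k}\cdot\frac{k\log M}{16\log A}\cdot
\frac{\eps\log A}{4k}>\frac{3\log M}{k}.
$$
This contradicts~\eqref{eq:upper}, and the claim is proved.

\medskip\noindent\emph{Step 3: summation over the primes.}
Let $\Sigma$ be the sum of $1/p$ over all primes in the intervals of
Step~2, so that $\Sigma\ll\log Y/\log N$. Let $w(a)$ be the sum of
$1/p$ over the good primes with $a\in\cA_p$. The claim gives
$\sum_{a\in\cI}w(a)\le A^{\eps/2}\Sigma$. Consequently
$w(a)\le A^{-\eps/2}\Sigma$ for all but at most $A^\eps$ of the
$a\in\cI$.

Take such an $a$. If $p$ is good and $a\notin\cA_p$,
use~\eqref{eq:signu}. Otherwise use $|\sigma_p(a)|\le N/p$.
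By~\eqref{eq:delta},
\begin{align*}
\sum_{N/Y<p\le N/X}|\sigma_p(a)|
&\ll Nw(a)+\frac{N}{\log N}\sum_M\Big(\delta_M+\frac{\log N}{M}\Big)\\
&\ll\frac{N}{\log N}\Big(\frac{\log Y\log\log A}{\log A}
+X^{-\eps/80}+\frac{\log N}{X}\Big).
\end{align*}
Since $\log Y\ll\sqrt{\log N\log\log A}$, this proves~\eqref{eq:key}.
\end{proof}

We now show that the term $N\log\log N/\log N$ in
Theorem~\ref{thm:main} cannot be reduced.

\begin{theorem}\label{thm:asymp}
Fix $g\ge2$ and $0<\eps<1$, and let $3\le A\le N^{1-\eps}$. For all but
at most $A^\eps$ of the integers $1\le a\le A$,
$$
S_g(a;N)=\frac{N}{\log N}\Big(\log\frac{\log(N/a)}{\log g}+\gamma-1\Big)
+O\Big(E(A,N)+\frac{N}{(\log N)^{1+\eps/80}}\Big).
$$
In particular, these $a$ satisfy~\eqref{eq:true} if
$\log A\ge(\log N)^{1/2+\eps}$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:psi} with $\beta=1/2$ gives
$\Psi_a(N)\ll N(\log N)^{-3/2}$. By~\eqref{eq:split}
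and~\eqref{eq:key}, it remains to evaluate
$$
\sum_{2\le m<X}\ \sum_{N/X<p\le N/m}\e(b_m/p),\qquad
b_m=a(g^{m-1}-1),
$$
where $X=(\log N)^{7/5}$. Put $\mu=\log(N/a)/\log g\asymp\log N$ and
$\ell=10\log\log N$, so that $g^\ell\ge(\log N)^6$.

If $m\le\mu-\ell$, then $b_m/p\le(\log N)^{-4}$. By the prime number
theorem, the inner sum is
$$
\frac{N}{m\log N}\Big(1+O\Big(\frac{\log\log N}{\log N}\Big)\Big)
+O\Big(\frac{N}{X\log N}\Big).
$$
Summing over $2\le m\le\mu-\ell$ gives
$$
\frac{N}{\log N}(\log\mu+\gamma-1)+O(N/X).
$$

The terms with $|m-\mu|<\ell$ contribute $O(\ell N/(\log N)^2)$, by the
trivial bound $\pi(N/m)$ for the inner sum.

If $\mu+\ell\le m<X$, then $b_m\gg N(\log N)^6$ and
$\log b_m\ll(\log N)^{7/5}$. Split the range of $p$ dyadically, and
apply Lemma~\ref{lem:primes} with $\eta=1/20$ and $B=6$. Integration by
parts bounds the integral over a subinterval of $[U,2U]$ by
$O(U^2/b_m)=O(U(\log N)^{-6})$. So the inner sum is
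$O(Nm^{-1}(\log N)^{-6})$, and these terms contribute $O(N/X)$ as well.
\end{proof}

The next two consequences involve no exceptional frequencies. The first
follows at once from Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:psi}.

\begin{cor}\label{cor:range}
Fix $g\ge2$ and $0<\eps<1$. Then $S_g(a;N)\ll N/\sqrt{\log N}$ for all
$a\ne0$ with $\log|a|\le L^{2-\eps}$, whereas
$$
\max_{1\le a\le\exp(L^{2+\eps})}|S_g(a;N)|=N(\log N)^{-1/(2+\eps)+o(1)}.
$$
\end{cor}

\begin{cor}\label{cor:short}
Fix $g\ge2$ and $0<\eps<1$, and put
$$
\xi=(\log N)^{-1/2}(\log\log N)^{-1+\eps}.
$$
Uniformly over subintervals of $[0,1)$ of length $\xi$, the number of
composite $n\le N$ with $\{h_g(n)\}$ in the subinterval is
$(1+o(1))\xi N$.
\end{cor}

\begin{proof}
Put $K=(\log\log N)^{\eps/2}$ and $A=\lceil K/\xi\rceil$, so that
$\log A\asymp\log\log N$. Apply Lemma~\ref{lem:psi} and
Theorem~\ref{thm:main}(ii), using part~(i) for the exceptional $a$.
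This gives $\sum_{a=1}^A|S_g(a;N)|\ll AE(A,N)$. By the
Erd\H os--Tur\'an inequality in the form
of~\cite[Chapter~1, Theorem~1]{Mont}, the count differs from $\xi$
times the number of composite $n\le N$ by
$$
\ll\frac NA+\xi\sum_{a=1}^A|S_g(a;N)|
\ll\frac{\xi N}{K}+KE(A,N)=o(\xi N).
$$
\end{proof}

\section{Double Exponential Sums with $f_g(n)$ and $\widetilde f_g(n)$}

\begin{theorem}\label{thm:double}
Fix $B\ge1$. Uniformly for integers $a\ne0$ with
$\log|a|\le(\log N)^B$,
$$
|W(a;N)|+|\widetilde W(a;N)|\le N^2L^{-1+o(1)}.
$$
\end{theorem}

\begin{proof}
Fix $0<\eps<1/10$. Let $n^*$, $\eta$ and $p_0$ be as in
Lemmas~\ref{lem:carm} and~\ref{lem:local}, and put $a'=p_0!\,|a|$. For
composite $n\le N$, let $u_1$ be the largest powerful divisor of $n$,
and let $u_2$ be the product of the primes dividing $\gcd(n,a')$. Let
$v$ be the product of the primes dividing $n$ but not $n^*u_1u_2$.
Then $n\le n^*u_1u_2v$.

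There are $O(N^{1-\eps/2})$ integers $n\le N$ with $n\le N^{1-\eps}$ or
$u_1>N^\eps$. With $\beta=1/(2B)$, the number with $u_2>N^\eps$ is at
most
$$
N^{1-\beta\eps}\prod_{p\mid a'}(1+p^{\beta-1})
\le N^{1-\beta\eps}\exp\big(O(\omega(a')^\beta)\big)
=N^{1-\beta\eps+o(1)}.
$$
For these $n$, and for those counted in Lemma~\ref{lem:carm}, bound
the sum over $g$ by $N$. Their contribution to either double sum is at
most $N^2L^{-1+7\eps+o(1)}$.

Every other $n$ has $v\ge N^\eps$. Each prime $p\mid v$ divides $n$
exactly once, exceeds $p_0$, does not divide $a$, and satisfies
$\gcd(n-1,p-1)<p^{1-\eps}$. By the Chinese remainder theorem, the sum
over $g$ factors into sums modulo these primes and a sum modulo $n/v$.
Apply Lemma~\ref{lem:local} to the former and the trivial bound to the
latter. The product is at most $nv^{-\eta}\le N^{1-\eps\eta}$, so these
$n$ contribute at most $N^{2-\eps\eta}$. As $\eps$ can be arbitrarily
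small, the theorem follows.
\end{proof}

For a lower bound, sum the Fej\'er kernel
$\sum_{|a|<N}(1-|a|/N)\e(ax)$ over the points $x=f_g(n)$ occurring in
$W(a;N)$. The kernel is nonnegative and equals $N$ at integers.
Therefore
$$
\max_{1\le a<N}|W(a;N)|\ge
\sum_{\substack{n\le N\\n\text{ Carmichael}}}\varphi(n)-N,
$$
and the same holds for $\widetilde W$. Pomerance's conjecture implies
that the right side is $N^2L^{-1+o(1)}$. Under that conjecture,
Theorem~\ref{thm:double} is sharp.

\section{Open Questions}

We expect~\eqref{eq:true} to hold for every $1\le a\le N^{1-\eps}$.
By~\eqref{eq:long} and the proof of Theorem~\ref{thm:asymp}, what is
missing is cancellation in $\sum_{m,p}\e(a(g^{m-1}-1)/p)$ for a given
$a$, when $N/p$ lies between $(\log N)^{7/5}$ and
$\exp(O(\sqrt{\log N\log\log N}))$. It would suffice to extend
Lemma~\ref{lem:primes} to $\log|b|\le\exp((\log U)^{1/2+\eps})$. A much
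longer range is tentatively conjectured in~\cite{MRSTT}. Even the
bound $S_g(1;N)=o(N/\sqrt{\log N})$ remains open. Our methods also leave
open the problem, posed in~\cite{BGLS}, of estimating the sums of
$\e(af_g(n))$ over composite $n$ for a fixed base $g$.

\end{document}
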